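\documentclass{amsart}

\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\strands}{\fill[gray!20] (0,0) circle (1);
  \draw[very thick] (135:1) arc (45:-45:1);
  \draw[very thick] (45:1) arc (135:225:1);}
\newcommand{\cusp}[2]{\fill (#1) circle (2.2pt); \draw[->] (#1) -- ++(#2:0.32);}

\begin{document}

\title[Cusps and Loops of Generic Maps]{Cusps and Loops of Generic Maps \\ of Surfaces with Boundary: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Wrazidlo determined how far the cusps and the singular circles of a generic map from a compact surface to the plane can be reduced by creating and eliminating pairs of cusps, when the map is fixed near the boundary and every singular arc has to keep its endpoints.
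We give a short proof of both of his main theorems.
The main step shows that two cusps, wherever they lie, can be cancelled without changing the isotopy class of the singular locus, unless the surface is orientable and the cusps have the same sign.
The rest is band surgery on curves and the Gauss--Bonnet formula.
\end{abstract}

\maketitle

\section{Introduction}

Whitney \cite{whi} showed that a smooth map between surfaces has, after a small perturbation, only two kinds of singular points: \emph{fold points} and \emph{cusps}, with the respective normal forms
\[
(x,y)\mapsto(x,y^{2}) \qquad\text{and}\qquad (x,y)\mapsto(x,xy+y^{3}).
\]
A map $F$ with no other singular points is called \emph{generic}.
Its singular locus $S(F)$ is a smooth curve, and we call the closed components of this curve the \emph{loops} of $F$.

Which singular loci occur has been studied by Eliashberg \cite{eli} and Ryabichev \cite{rya}.
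Cusps and components were counted by K\'alm\'an \cite{kal}, and by Yamamoto \cite{myam} for maps without cusps that are immersions near the boundary.
Wrazidlo \cite{wra} allowed the singular locus to reach the boundary, and solved the counting problem in a constructive form.
The purpose of this paper is to give a simpler proof of his results.

We recall the setting.
Let $W$ be a compact connected surface with boundary $P$ and a fixed collar $[0,\infty)\times P\subset W$.
Let $f\colon(-\varepsilon,\varepsilon)\times P\to\mathbb{R}^{2}$ be a generic map without cusps such that $S(f)$ is transverse to $P=\{0\}\times P$, and put $P_{f}=S(f)\cap P$.
Together with a partition $\varphi$ of $P_{f}$ into pairs, $f$ forms a \emph{pattern} $(f,\varphi)$.
A \emph{realization} of the pattern is a generic map $F\colon W\to\mathbb{R}^{2}$ with $S(F)\neq\emptyset$ that agrees with $f$ near $P$, and whose singular arcs pair up the points of $P_{f}$ according to $\varphi$.
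To \emph{modify} a map will mean to apply to it, in $W\setminus P$, finitely many moves of two kinds: Levine's elimination (E) of two cusps, and the swallow-tail creation (C) of two cusps.
Both are recalled in Section~\ref{sec local}.

\begin{theorem}[{\cite[Theorem 1.1]{wra}}]\label{thm cusps}
The following hold for every pattern on $W$.
\begin{enumerate}[(a)]
\item The numbers of cusps of any two realizations are congruent modulo $2$.
\item Any realization can be modified to a realization with at most one cusp.
\end{enumerate}
\end{theorem}

For the second theorem, suppose that $W$ is oriented, with boundary orientation $\sigma$.
Consider the components of $P\setminus P_{f}$ along which $f$ preserves orientation.
Let $n_{\sigma}$ be the number of circles among them.
The others are arcs, and joining their ends in pairs according to $\varphi$ produces a certain number $c_{\sigma}$ of circles.
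Put
\[
\Delta^{\sigma}=\tfrac{1}{2}\bigl(\chi(W)+|P_{f}|/2+\omega_{\sigma}(f)\bigr)-c_{\sigma}+n_{\sigma},
\]
where $\omega_{\sigma}(f)$ is the winding number of $f$ along $P$ specified in Definition~\ref{def omega}.
The opposite orientation of $W$ gives $\Delta^{-\sigma}$.

\begin{theorem}[{\cite[Theorem 1.2]{wra}}]\label{thm loops}
Let $F$ be a realization without cusps of a pattern $(f,\varphi)$ with $P_{f}\neq\emptyset$.
The set of integers $l$ for which $F$ can be modified to a realization with no cusps and $l$ loops is
\begin{enumerate}[(a)]
\item $\mathbb{N}$, if $W$ is non-orientable;
\item $\mathbb{N}\cap(\Delta^{\sigma}+2\mathbb{N})\cap(\Delta^{-\sigma}+2\mathbb{N})$, if $W$ is orientable.
\end{enumerate}
\end{theorem}

The only earlier proof known to us is that of \cite{wra}, which comes from the thesis \cite{wra2}.
It is built from six composite moves (loop generation, general cusp elimination, loop simplification, loop reduction, tunneling and balancing).
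These control cusps and loops simultaneously, and the loops have to be brought into special positions before they can be removed.
We separate the two tasks.
First we shape the singular locus by band surgeries and let cusps accumulate.
Then we remove the cusps by Proposition~\ref{prop cancel}, which leaves the singular locus unchanged up to isotopy.
In between we need only remember the signed number of cusps, and on a non-orientable surface only their parity.
Theorem~\ref{thm cusps}(a) and the restriction on $l$ in Theorem~\ref{thm loops}(b) both come from a single Gauss--Bonnet formula, summed once without signs and once with signs.

Several ingredients are known, although we prove all that we use beyond the existence of the two moves and the Gauss--Bonnet theorem.
Surgery of the singular locus by (E) and (C) goes back to Eliashberg \cite{eli}.
So does the cancellation of two \emph{neighboring} cusps in Figure~\ref{fig cancel}; see the account in \cite[Section 4.3]{alv}.
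Passing a cusp across a fold line by (C) and (E) is the step behind \cite[Lemma 1.4]{kal} and \cite[Proposition 2.4]{wra}, where it changes the singular locus.
Our simplification rests on the observation that performing this step twice in the same disc restores the locus (Lemma~\ref{lem transfer}).
On closed surfaces, our two Gauss--Bonnet sums reduce to classical results of Thom \cite{tho} and Quine \cite{qui}; compare also Haefliger \cite{hae}.
The count of boundary circles in Proposition~\ref{prop count} follows \cite[Section 7]{wra}, and Lemma~\ref{lem lasso} takes over the role of the balancing move.
We do not use the $h$-principles of \cite{eli,rya}, whose statements provide maps with prescribed singular locus but no sequence of (E) and (C) moves from a given map.

Section~\ref{sec local} treats the moves, and Section~\ref{sec turning} the Gauss--Bonnet formula.
Theorem~\ref{thm cusps} is proved in Section~\ref{sec proof1}, and Theorem~\ref{thm loops} in Sections~\ref{sec count} and~\ref{sec proof2}.
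Section~\ref{sec appl} records what the same argument gives when cusps are prescribed or $P_{f}$ is empty.

\subsection*{Notation}
We write $\mathbb{N}=\{0,1,2,\dots\}$.
Boundaries are oriented with the outward normal first.
A \emph{region} of a generic map $G$ is a component of $W\setminus S(G)$.
In both normal forms the Jacobian changes sign across the singular curve.
A cusp \emph{points} to the side of this curve that is given by $x>-3y^{2}$ in the normal form.
If $W$ is oriented, a region is \emph{positive} or \emph{negative} according as $G$ preserves or reverses orientation on it, and a cusp has the sign of the region into which it points.
In this case we put
\[
e(G)=\tfrac{1}{2}\bigl(\#\{\text{positive cusps of }G\}-\#\{\text{negative cusps of }G\}\bigr).
\]

\section{Local modifications}\label{sec local}

In this section $G$ is a realization of $(f,\varphi)$, and $S=S(G)$.
A \emph{chord} is an embedded arc in $W\setminus P$ that meets $S$ exactly in its two endpoints, and does so transversely.
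\emph{Surgery} along a chord deletes from $S$ two short segments around the endpoints and inserts the two long edges of a thin band around the chord.
The two moves are as follows (see \cite[(4.4), (4.5)]{lev} for (E), and \cite[Section 4.2]{alv} for both).

\begin{itemize}
\item[(E)] Suppose that the ends of a chord are cusps, each pointing to the side on which the chord leaves it.
The move changes $G$ in a thin neighborhood of the chord.
The two cusps disappear, and $S$ undergoes surgery along the chord.
\item[(C)] The move changes $G$ in a small neighborhood of a fold point.
Up to isotopy $S$ is unchanged, and it acquires two consecutive cusps that point to opposite sides.
They can be produced in either order, because $(x,y)\mapsto(x,-y)$ is a symmetry of the fold.
\end{itemize}

We regard the curve $S$, with its cusps and their sides, up to isotopies of $W$ that are fixed near $P$.
This is legitimate because these data determine which moves are available and what they do, so that a sequence of moves can be transported along an isotopy.
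We will use that a system of disjoint properly embedded arcs in a disc is determined, up to isotopy relative to the boundary, by the pairing of its endpoints.

\begin{lemma}[Transfer of a cusp]\label{lem transfer}
Let a cusp $c$ point into a region $R$, and let $p\notin P$ be a fold point with a chosen side that lies in $R$.
Then $G$ can be modified so that, up to isotopy, the only change is that $c$ is replaced by a cusp at $p$ pointing to the chosen side.
\end{lemma}

\begin{proof}
Take a chord in $R$ that leaves $c$ on the side to which $c$ points and reaches $p$ from the chosen side.
A thin neighborhood of the chord is a disc that meets $S$ in a left strand through $c$ and a right strand through $p$.
The only cusp in the disc is $c$, and it points into the strip between the strands (Figure~\ref{fig transfer}).

Apply (C) at $p$ to create a cusp $a$ pointing left and, above it, a cusp $b$ pointing right.
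Then apply (E) to $c$ and $a$ across the strip.
The disc now contains an upper and a lower strand.
Its only cusp $b$ lies on the upper strand and points into the strip between the two.
This is the initial picture rotated clockwise by a quarter turn.
Repeating the two moves in the rotated picture, we obtain the initial picture rotated by a half turn.
The strands are then back in place, and the cusp lies on the right strand and points into the strip.
\end{proof}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}
\begin{scope}
\strands \cusp{-0.414,0}{0}
\node at (-0.68,0) {$c$}; \node at (0.66,0) {$p$};
\end{scope}
\draw[->] (1.2,0) -- node[above] {\small (C)} (1.9,0);
\begin{scope}[xshift=3.1cm]
\strands \cusp{-0.414,0}{0} \cusp{0.414,0}{180} \cusp{0.508,0.423}{-25}
\node at (-0.68,0) {$c$}; \node at (0.67,-0.12) {$a$}; \node at (0.28,0.55) {$b$};
\end{scope}
\draw[->] (4.3,0) -- node[above] {\small (E)} (5.0,0);
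\begin{scope}[xshift=6.2cm]
\begin{scope}[rotate=-90] \strands \cusp{-0.414,0}{0} \end{scope}
\node at (0,0.7) {$b$};
\end{scope}
\draw[->] (7.4,0) -- node[above] {\small (C), (E)} (8.6,0);
\begin{scope}[xshift=9.8cm]
\begin{scope}[rotate=180] \strands \cusp{-0.414,0}{0} \end{scope}
\end{scope}
\end{tikzpicture}
\caption{Two quarter turns transfer a cusp.}
\label{fig transfer}
\end{figure}

\begin{proposition}[Cancellation of cusps]\label{prop cancel}
Let $a$ and $b$ be distinct cusps of $G$.
If $W$ is orientable, assume that they have opposite signs.
Then $G$ can be modified so that, up to isotopy, the only change is that $a$ and $b$ disappear.
In particular, the result is a realization with the same number of loops.
\end{proposition}

\begin{proof}
Call two regions, possibly equal, \emph{adjacent} if they lie on the two sides of some fold point.
This makes the regions the vertices of a connected graph.

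Suppose first that $a$ and $b$ point into adjacent regions.
Choose a segment of fold points with the first region above it and the second below it.
By Lemma~\ref{lem transfer} we move $a$ and $b$ onto the segment, and by (C) we create two more cusps to their right.
We do this so that the four cusps, numbered $1,2,3,4$ from the left, point up, down, up, down (Figure~\ref{fig cancel}).
Applying (E) along the upper semicircle from $1$ to $3$ splits off a loop that carries the cusp $2$.
Applying (E) along the lower semicircle from $2$ to $4$ joins this loop to the strand again.
A disc around the segment now contains a single singular arc, with the original endpoints and without cusps, as required.

In general, there is a walk $R_{0},\dots,R_{n}$ of \emph{odd} length $n$ in the graph such that $a$ points into $R_{0}$ and $b$ into $R_{n}$.
If $W$ is orientable, any walk will do, since signs alternate along it.
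If $W$ is non-orientable, the graph is not bipartite: otherwise the orientation pulled back by $G$ on one class of regions, and its opposite on the other class, would fit together to orient $W$.
So there is a closed walk of odd length, which we can use to correct the parity.

Apply (C) between $R_{i}$ and $R_{i+1}$ for every odd $i<n$.
We obtain distinct cusps $a=a_{0},a_{1},\dots,a_{n}=b$ with $a_{i}$ pointing into $R_{i}$.
By the first case we can cancel $a_{i}$ and $a_{i+1}$ for every even $i$.
\end{proof}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.85]
\draw[very thick] (0,0) -- (5,0);
\draw[dashed] (1,0) arc (180:0:1);
\draw[dashed] (2,0) arc (180:360:1);
\cusp{1,0}{90} \cusp{2,0}{-90} \cusp{3,0}{90} \cusp{4,0}{-90}
\node at (1,-0.33) {$1$}; \node at (2,0.33) {$2$};
\node at (3,-0.33) {$3$}; \node at (4,0.33) {$4$};
\draw[->] (5.5,0) -- node[above] {\small (E), (E)} (7,0);
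\begin{scope}[xshift=7.5cm]
\draw[very thick] (0,0) -- (0.85,0) arc (180:0:1.15) -- (3.85,0) arc (0:-180:0.85)
 -- (2.85,0) arc (0:180:0.85) -- (1.85,0) arc (180:360:1.15) -- (5,0);
\end{scope}
\end{tikzpicture}
\caption{Cancellation of neighboring cusps, after Eliashberg.}
\label{fig cancel}
\end{figure}

\begin{definition}\label{def band}
Let $\gamma$ be a chord whose ends are fold points.
The \emph{band move} along $\gamma$ consists of (C) at both ends, followed by (E) along $\gamma$ for the two new cusps that point towards $\gamma$.
If $W$ is oriented, the band move has the sign of the region containing $\gamma$.
\end{definition}

A band move performs surgery along $\gamma$ and leaves behind two new cusps.
If $W$ is oriented, their sign is opposite to that of the move.
Hence
\begin{equation}\label{eq band}
\text{a positive band move lowers $e$ by $1$, and a negative one raises $e$ by $1$.}
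\end{equation}

\begin{lemma}[Adding and absorbing loops]\label{lem loops}
\leavevmode
\begin{enumerate}[(i)]
\item Some band move turns $G$ into a realization with one loop more.
If $W$ is oriented, the sign of this move can be prescribed.
\item If $G$ has a loop and $S$ is disconnected, some band move turns $G$ into a realization with one loop fewer.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), use a small semicircle on either side of a segment of fold points.
For (ii), let $L$ be a loop.
As $W$ is connected, some region borders on both $L$ and $S\setminus L$, so there is a chord from $L$ to another component of $S$.
Surgery along it opens $L$ to an interval and inserts this interval into the other component.
In both cases the pairing of $P_{f}$ is unchanged.
\end{proof}

\section{Boundary Turning Invariant}\label{sec turning}

Let $\sigma$ be an orientation of $P$.
Around each point of $P_{f}$ choose coordinates in which $f(x,y)=(x,y^{2})$, the vector $\partial_{x}$ points into $W$, and $y$ increases along $\sigma$.
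Locally $P$ is then a graph $x=u(y)$ with $u(0)=0$, and $W=\{x\geq u(y)\}$.
By a $C^{0}$-small change of $u$ near $0$ we arrange that
\[
u(0)=0,\qquad u'(0)<0.
\]
This replaces $P$ by a curve $P'\subset(-\varepsilon,\varepsilon)\times P$ on which $f$ is an immersion.

\begin{definition}\label{def omega}
The \emph{boundary turning invariant} $\omega_{\sigma}(f)$ is the total degree of the Gauss map of $f|_{P'}$, where $P'$ is oriented by $\sigma$.
\end{definition}

The admissible functions $u$ form a convex set, so $\omega_{\sigma}(f)$ does not depend on them, and $P'$ can be taken arbitrarily close to $P$.
The inequality $u'(0)<0$ is the positivity condition of \cite[Definition 3.3]{wra} written in coordinates, so this is the invariant defined there.

Let $G$ be a realization, extended by $f$ beyond $P$.
Moving the boundary of $W$ from $P$ to $P'$ affects neither $S(G)$ nor the topology of the regions.
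When computing Euler characteristics we may therefore assume that $P=P'$.
We regard each region $R$ as a compact surface, namely as a component of $W$ cut open along $S(G)$, and we orient it by pulling back the orientation of $\mathbb{R}^{2}$.
For an oriented curve $A$ in $W$, let $\tau(A)$ be the integral of the signed curvature over the smooth pieces of $G|_{A}$.

\begin{lemma}\label{lem GB}
Let $R$ be a region.
Let $p_{R}$ be the number of non-closed components of $P\setminus P_{f}$ in $R$, let $a_{R}$ be the number of cusps pointing into $R$, and let $b_{R}$ be the number of cusps whose other side lies in $R$.
Then
\begin{equation}\label{eq GB}
2\pi\chi(R)=\tau(\partial R)+\pi\,(p_{R}-a_{R}+b_{R}).
\end{equation}
\end{lemma}

\begin{proof}
Call the points of $\partial R$ that come from cusps or from $P_{f}$ vertices.
Away from them, $G$ itself provides charts on $R$, also along the folds, and makes $R$ a flat surface with smooth boundary.
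The Gauss--Bonnet theorem gives
\[
2\pi\chi(R)=\tau(\partial R)+\sum_{v}(\pi-\theta_{v}),
\]
where $\theta_{v}$ is the interior angle at the vertex $v$, measured in the plane.
(To include degenerate angles, truncate $R$ along the preimage of a small circle around $G(v)$.
In the limit, the two new corners contribute $\pi/2$ each and the circular arc contributes $-\theta_{v}$.)

The angles $0$, $\pi$ and $2\pi$ are preserved by diffeomorphisms, so we can read them off from the normal forms.
At a cusp, the side $x\leq-3y^{2}$ is mapped homeomorphically onto the horn bounded by the curve $(-3y^{2},-2y^{3})$, and has angle $0$.
Since the local degree is $1$, the side to which the cusp points has angle $2\pi$.
At a point of $P_{f}$, the image of $S(G)$ is the positive horizontal axis, and the image of $P$ is the curve $(u(y),y^{2})$ with $u'(0)<0$.
So the side $y\geq0$ has angle $\pi$, and the side $y\leq0$ has angle $0$.
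Each arc of $P\setminus P_{f}$ thus contributes $0$ at its initial point and $\pi$ at its terminal point with respect to $\sigma$.
\end{proof}

Since the Jacobian changes sign across $S(G)$, the regions on its two sides induce the same boundary orientation on it.
We give $S(G)$ this orientation.

\section{Proof of Theorem \ref{thm cusps}}\label{sec proof1}

(a) Let $G$ be a realization with $k$ cusps, and let $S=S(G)$.
Sum \eqref{eq GB} over all regions.
The cusp terms cancel, and $\sum_{R}\chi(R)=\chi(W)+\chi(S)=\chi(W)+|P_{f}|/2$.
Hence
\[
2\pi\bigl(\chi(W)+|P_{f}|/2\bigr)=2\tau(S)+\tau(P\setminus P_{f})+\pi|P_{f}|,
\]
where each component of $P\setminus P_{f}$ is oriented by its region.
These orientations are determined by $f$, so $\tau(S)$ is the same for all realizations.

The unit tangent vector of $G|_{S}$ varies continuously, except that it is reversed at every cusp.
Modulo $2\pi$, the number $\tau(S)+k\pi$ is therefore the sum of the arguments of this vector at the terminal points of $S$ minus the corresponding sum at the initial points.
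This too is determined by $f$.
Hence so is $k$ modulo $2$.

(b) It suffices to lower the number of cusps by two whenever there are two cusps $a$ and $b$.
Proposition~\ref{prop cancel} does so unless $W$ is orientable and $a$, $b$ have the same sign.
In that case, add a loop by a band move of this sign (Lemma~\ref{lem loops}(i)).
The two new cusps have the opposite sign, and we cancel them against $a$ and $b$. \qed

\section{Euler Characteristic and Number of Loops}\label{sec count}

In this section $W$ is oriented with boundary orientation $\sigma$, and $G$ is a realization with $l(G)$ loops.
For a region $R$, let $g_{R}$ be its genus and $m_{R}$ the number of its boundary circles that meet $S(G)$.
We have $m_{R}\geq1$ because $W$ is connected and $S(G)\neq\emptyset$.
Thus
\[
d(G):=\sum_{R\text{ positive}}(g_{R}+m_{R}-1)\in\mathbb{N}.
\]

\begin{proposition}\label{prop count}
We have $l(G)+e(G)=\Delta^{\sigma}+2d(G)$.
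\end{proposition}

\begin{proof}
Let $\chi_{+}$ and $\chi_{-}$ be the total Euler characteristics of the positive and of the negative regions.
Sum \eqref{eq GB} over all regions, each taken with its sign.
The integrals over $S(G)$ cancel, and those over $P$ add up to $2\pi\omega_{\sigma}(f)$.
The terms $p_{R}$ cancel because the arcs of $P\setminus P_{f}$ alternate in sign.
A positive cusp contributes $-2\pi$, and a negative one $2\pi$.
So $\chi_{+}-\chi_{-}=\omega_{\sigma}(f)-2e(G)$.
Together with $\chi_{+}+\chi_{-}=\chi(W)+|P_{f}|/2$ this gives
\[
\chi_{+}=\Delta^{\sigma}+c_{\sigma}-n_{\sigma}-e(G).
\]
On the other hand, every component of $S(G)$ has exactly one positive side.
So the positive regions have altogether $c_{\sigma}+l(G)$ boundary circles that meet $S(G)$, and $n_{\sigma}$ that do not.
Therefore
\[
\chi_{+}=\sum_{R\text{ positive}}(2-2g_{R}-m_{R})-n_{\sigma}=c_{\sigma}+l(G)-2d(G)-n_{\sigma}.
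\]
Comparing the two expressions proves the claim.
\end{proof}

\begin{lemma}\label{lem lasso}
If $d(G)>0$, then two positive band moves turn $G$ into a realization with the same number of loops.
\end{lemma}

\begin{proof}
Some positive region $R$ has $g_{R}\geq1$ or $m_{R}\geq2$.
Choose an embedded circle $H$ in the interior of $R$ that is non-separating if $g_{R}\geq1$, and otherwise is parallel to a boundary circle meeting $S(G)$.
Then every component of $R\setminus H$ borders on $S(G)$.
So there are arcs $\beta_{0}$ and $\beta_{1}$ that leave $H$ on opposite sides, run through the interior of $R\setminus H$, and end at fold points.
They can be chosen disjoint, because an arc between different boundary circles does not disconnect a surface.

Make a band move along the chord that starts on $S(G)$, runs beside $\beta_{0}$, goes once around $H$, and returns on the other side of $\beta_{0}$ (Figure~\ref{fig lasso}).
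The edge of the band that faces $\beta_{1}$ closes up with the short segment of $S(G)$ at the end of $\beta_{0}$ to form a new loop.
The other edge takes the place of that segment, so the pairing of $P_{f}$ is unchanged.
Now $\beta_{1}$ is a chord in a positive region from the new loop to another component.
The band move along it absorbs this loop, as in Lemma~\ref{lem loops}(ii).
\end{proof}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}
\begin{scope}
\fill[gray!20, even odd rule] (0,0) circle (1.4) (0,0) circle (0.3);
\fill[gray!20] (-0.6,-1.8) rectangle (0.6,-1.2);
\fill[gray!20] (-1.7,-2.05) rectangle (1.7,-1.6);
\draw[very thick] (-1.7,-1.8) -- (1.7,-1.8);
\draw[dashed, thick] (0.27,-1.8) -- (0.27,-0.963) arc (-74.3:254.3:1) -- (-0.27,-1.8);
\draw[dotted] (0,0) circle (1);
\draw (0,-1) -- (0,-1.8);
\draw (0,1) -- (0,0.3);
\node at (0,-2.3) {$\beta_{0}$};
\node at (0.27,0.55) {$\beta_{1}$};
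\node at (-0.75,0) {$H$};
\node at (-2.25,-1.8) {$S(G)$};
\end{scope}
\draw[->] (2.1,-0.3) -- (3.1,-0.3);
\begin{scope}[xshift=5.2cm]
\fill[gray!20, even odd rule] (0,0) circle (1.4) (0,0) circle (0.3);
\fill[gray!20] (-0.6,-1.8) rectangle (0.6,-1.2);
\fill[gray!20] (-1.7,-2.05) rectangle (1.7,-1.6);
\draw[very thick] (0.15,-1.8) -- (0.15,-0.867) arc (-80.2:260.2:0.88) -- (-0.15,-1.8) -- cycle;
\draw[very thick] (1.7,-1.8) -- (0.39,-1.8) -- (0.39,-1.05) arc (-69.6:249.6:1.12)
 -- (-0.39,-1.8) -- (-1.7,-1.8);
\draw[dashed, thick] (0,0.88) -- (0,0.3);
\node at (0.27,0.52) {$\beta_{1}$};
\end{scope}
\end{tikzpicture}
\caption{The first band move of Lemma~\ref{lem lasso}. The arc $\beta_{1}$ continues beyond the shaded neighborhood to a fold point.}
\label{fig lasso}
\end{figure}

\section{Proof of Theorem \ref{thm loops}}\label{sec proof2}

Since $P_{f}\neq\emptyset$, the singular locus of every realization has an arc component.
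By Lemma~\ref{lem loops}(ii) we can therefore modify $F$ to a realization $G$ without loops.

(a) Let $l\in\mathbb{N}$, and add $l$ loops to $G$ by Lemma~\ref{lem loops}(i).
The number of cusps is even, because $F$ had none and each band move adds two.
Cancel them in pairs by Proposition~\ref{prop cancel}.

(b) A realization without cusps has $e=0$.
By Proposition~\ref{prop count}, applied to both orientations of $W$, its number of loops lies in $\mathbb{N}\cap(\Delta^{\sigma}+2\mathbb{N})\cap(\Delta^{-\sigma}+2\mathbb{N})$.

Conversely, let $l$ belong to this set.
The set does not depend on the orientation of $W$, so we may choose the orientation for which $e=e(G)\geq0$.
Since $G$ has no loops, Proposition~\ref{prop count} gives
\begin{equation}\label{eq defect}
2d(G)=(e-l)+(l-\Delta^{\sigma}),\qquad\text{where } l-\Delta^{\sigma}\in2\mathbb{N}.
\end{equation}
In particular, $e-l$ is an even integer.
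If $e>l$, then $d(G)>0$, and by Lemma~\ref{lem lasso} and \eqref{eq band} we can lower $e$ by $2$ while keeping $G$ free of loops.
Repeating this, we reach $0\leq e\leq l$.

Now add $l$ loops by Lemma~\ref{lem loops}(i), using $(l+e)/2$ positive and $(l-e)/2$ negative band moves.
By \eqref{eq band}, the resulting realization has as many positive as negative cusps.
Cancel them in pairs by Proposition~\ref{prop cancel}. \qed

\section{Applications}\label{sec appl}

The same argument allows us to prescribe the number of cusps of each sign and to drop the assumption $P_{f}\neq\emptyset$.
The result contains Propositions 9.1 and 9.4 of \cite{wra}, which are derived there from Theorem~\ref{thm loops} by removing discs from $W$.

\begin{proposition}
Let $W$ be oriented, and let $F$ be any realization of $(f,\varphi)$.
Let $k_{+},k_{-},l\in\mathbb{N}$, with $l\geq1$ if $P_{f}=\emptyset$, and put $e_{0}=(k_{+}-k_{-})/2$.
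Then $F$ can be modified to a realization with $k_{+}$ positive cusps, $k_{-}$ negative cusps and $l$ loops if and only if
\[
l+e_{0}\in\Delta^{\sigma}+2\mathbb{N}\qquad\text{and}\qquad l-e_{0}\in\Delta^{-\sigma}+2\mathbb{N}.
\]
\end{proposition}

\begin{proof}
The conditions are necessary by Proposition~\ref{prop count}.
For the converse, let $l_{0}=0$ if $P_{f}\neq\emptyset$, and $l_{0}=1$ otherwise.
By Lemma~\ref{lem loops}(ii), modify $F$ to a realization $G$ with $l_{0}$ loops.
Put $e'=e(G)-e_{0}$ and $l'=l-l_{0}$.
Reversing the orientation and exchanging $k_{+}$ with $k_{-}$ if necessary, we may assume that $e'\geq0$.
In place of \eqref{eq defect} we have
\[
2d(G)=(e'-l')+(l+e_{0}-\Delta^{\sigma}).
\]
The band moves of Section~\ref{sec proof2}, with $e'$ and $l'$ in place of $e$ and $l$, therefore lead to a realization with $l$ loops and $e=e_{0}$.
Cancel pairs of cusps until all remaining cusps have the same sign, and then apply (C) exactly $\min(k_{+},k_{-})$ times.
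\end{proof}

\end{document}
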